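\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Om}{\Omega}
\newcommand{\bb}{\mathbf b}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\gh}{gh}
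\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{im}

\title{Limit Ekedahl-Oort types in Artin-Schreier-Witt towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Booher and Cais predicted that the $p$-torsion group schemes of the Jacobians in a ramified $\Z_p$-tower of curves in characteristic $p$ grow regularly. Earlier results concern the kernel of Frobenius, which is measured by the powers of the Cartier operator. We prove the prediction to leading order for the whole $p$-torsion: in every basic tower, and in the Igusa tower for $p\geq5$, the rescaled Ekedahl-Oort types converge to a limit shape. The theorem extends to a class of $\Z_p^\ell$-towers over arbitrary curves. The proof combines a base change inequality for Ekedahl-Oort types with a description of the high levels of a tower by a single surface.
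\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, with Frobenius $\sigma$. A \emph{curve} is smooth and projective over $k$, but may be disconnected. A \emph{cover} is a finite, generically \'etale map of curves, and the \emph{pullback} of a cover is the normalized fiber product. We put $g_Y=\dim H^0(Y,\Om^1_Y)$.

Given a cover $Y\to X$, one would like to describe the group scheme $\Jac(Y)[p]$ in terms of $X$ and the ramification. The Riemann-Hurwitz formula gives its order. For $p$-group covers, the Deuring-Shafarevich formula gives its number of points. Next come the higher $a$-numbers
\[
a_Y^r=\dim\ker\big(V^r:H^0(Y,\Om_Y^1)\to H^0(Y,\Om_Y^1)\big),
\]
where $V$ is the Cartier operator. They describe the Frobenius kernel $\Jac(Y)[F]$, and already in degree $p$ they obey no such formula. Booher and Cais \cite{BC20} bounded $a^1_Y$ for Artin-Schreier covers, and Cais and Ulmer \cite{CU} proved that their lower bound is attained. Groen \cite{Groen} bounded all the $a_Y^r$ in order to restrict the \emph{Ekedahl-Oort type}, that is, the isomorphism class of $\Jac(Y)[p]$. This type is known for double covers of ordinary curves in characteristic $2$ \cite{EP,BGK}.

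Booher and Cais proposed that regularity returns when one passes to towers. Let $X$ be a connected curve, let $S\subset X(k)$ be finite and non-empty, and let $\rho:\pi_1(X\setminus S)\to\Z_p^\ell$ be a continuous homomorphism. Its reduction modulo $p^m$ defines a cover $X_m\to X$ of degree $p^{\ell m}$. We call $\rho$ a \emph{ramified tower} if it is surjective and ramifies at some point. The principal examples are the \emph{basic towers}, given over $\PP^1$ by a Witt vector equation
\begin{equation}\label{eqbasic}
Fy-y=\sum_{i\leq d,\ p\nmid i}[c_ix^i],\qquad c_i\in k,\quad c_d\neq0.
\end{equation}
According to \cite[Philosophy 1.1]{BC23}, the group schemes $\Jac(X_m)[p]$ should behave regularly as $m\to\infty$. There are results of this kind for Newton polygons \cite{DWX} and for unramified towers \cite{Cais}. For the Frobenius kernel one has the following theorem \cite[Corollary 1.2]{BCKU}, refined in \cite{BHR}.

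\begin{theorem}[Booher, Cais, Kramer-Miller and Upton]\label{thmBCKU}
Consider a $\Z_p$-tower over $\PP^1$, defined over a finite field, ramified only at $\infty$, and with upper breaks $dp^{m-1}$. Then
\[
\lim_{m\to\infty}\frac{a^r_{X_m}}{g_{X_m}}=\frac{r(p-1)}{r(p-1)+p+1}.
\]
\end{theorem}

The higher $a$-numbers do not determine the Ekedahl-Oort type: the types $[0,1,1]$ and $[0,0,1]$ have the same ones. In this paper we treat the type itself.

By Oda \cite{Oda}, the Dieudonn\'e module of $\Jac(Y)[p]$ is $\DD=\DD(Y)=H^1_{\rm dR}(Y)$, with operators satisfying $\ker F=\im V$ and $\ker V=\im F$. A \emph{word} $w$ is a finite composition of the operations $V$ and $F^{-1}$ on subspaces of $\DD$. We set
\[
c_w(Y)=\dim w(\DD)-\dim w(0).
\]
The empty word gives $2g_Y$, and $c_{V^{r+1}}(Y)=g_Y-a_Y^r$. By Oort \cite{Oort}, $\DD$ has a complete flag $(\DD_i)$ stable under $V$ and $F^{-1}$. The function $\psi(i)=\dim V(\DD_i)$ does not depend on the flag, and it encodes the Ekedahl-Oort type. We interpolate $\psi$ linearly and define the \emph{rescaled type}
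\[
\Psi_Y:[0,1]\to[0,1],\qquad \Psi_Y(x)=\psi(2g_Yx)/2g_Y .
\]

Suppose that $X$ and the divisor $S$ are defined over $\FF_q$, with $q=p^\nu$, and let $K_0=\FF_q(X)$. We say that $\rho$ is \emph{of Teichm\"uller type over $\FF_q$} if for every $s\in S$ and every $\eta>0$ there is a finite sum
\[
\bw=\sum_i a_i[f_i],\qquad a_i\in W(k)^\ell,\quad f_i\in K_0,
\]
such that, for all $m$, the reduction of $\rho-\bw$ modulo $p^m$ has upper breaks at most $\eta p^{m-1}$ at $s$.

\begin{theorem}[Theorem~\ref{thmmain}]\label{thmintro}
Let $\rho$ be a ramified $\Z_p^\ell$-tower of Teichm\"uller type over $\FF_{p^\nu}$. Let $m\to\infty$ through a residue class modulo $\nu$. Then $c_w(X_m)/p^{(\ell+1)m}$ converges for every word $w$, and the rescaled types $\Psi_{X_m}$ converge uniformly.
\end{theorem}

Since $[c_ix^i]=[c_i][x^i]$, a basic tower is of Teichm\"uller type over $\FF_p$, whatever its coefficients are.

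\begin{corollary}\label{corbasic}
In every basic tower the rescaled Ekedahl-Oort types converge uniformly, and $c_w(X_m)/g_{X_m}$ converges for every word $w$.
\end{corollary}

For $\ell\geq2$, Theorem~\ref{thmintro} appears to be new even for the $a$-number. The method also applies to the classical tower of modular curves in characteristic $p$.

\begin{theorem}[Theorem~\ref{thmIgusa}]
Let $p\geq5$, and let $\Ig_m$ be the Igusa curve of level $p^m$ over $X_1(N_0)$, where $N_0\geq5$ is prime to $p$. Then $c_w(\Ig_m)/p^{2m}$ converges for every word $w$, and the rescaled types $\Psi_{\Ig_m}$ converge uniformly.
\end{theorem}

One ingredient holds for all covers, Galois or not. Its error term does not involve the ramification of $Y\to X$.

\begin{theorem}[Lemma~\ref{lemwords} and Theorem~\ref{thmbc}]
For every word $w$ there is a constant $C$, depending only on $w$ and $p$, with the following property. If $Y\to X$ and $X'\to X$ are covers of a connected curve, of degrees $n$ and $D$, and $Y'$ is the pullback of $Y$ to $X'$, then
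\[
|c_w(Y')-D\,c_w(Y)|\leq Cn\,(g_{X'}+Dg_X+D).
\]
\end{theorem}

Our convergence theorems give neither a formula for the limit nor a rate of convergence, and they do not cover all towers with stable monodromy.

\subsection{Structure of this paper}
In Section~\ref{sec2} we express the numbers $c_w$ through the cohomology of complexes of vector bundles. Section~\ref{sec3} proves the base change inequality. In Section~\ref{sec4} we restrict a fixed cover of $X\times X$ to the graphs of the powers of Frobenius, and we prove convergence for the resulting curves. Section~\ref{sec5} contains a local conductor estimate. In Section~\ref{sec6} this estimate shows that the top $n$ layers of $X_{N+n}\to X$ are close to the restriction, to the $N$-th graph, of a cover that does not depend on $N$. The main theorem follows. Section~\ref{sec7} gives examples and treats Igusa curves.

\subsection{Main differences with the case of the Cartier operator}
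As in \cite{BC20,Groen}, we regard semilinear operators as linear maps of sheaves and push them down to the base curve. The proof of Theorem~\ref{thmBCKU} estimates the matrix of $V$ by Dwork theory. A general word alternates between $V$ and $F^{-1}$, so it also depends on how $H^0(\Om^1)$ and $H^1(\cO)$ are glued in $\DD$. We do not estimate any matrix, but compare different levels of the tower with each other. The idea of obtaining a limit from Frobenius self-similarity comes from Monsky's construction of Hilbert-Kunz multiplicity \cite{Monsky}. The nearly inseparable covers of Section~\ref{sec5} are suggested by the field of norms \cite{Wintenberger}, and measuring conductors by differential forms goes back to Kato \cite{Kato}.

\section{Linear systems in the Dieudonn\'e module}\label{sec2}

We write $Y^{(\alpha)}$ for the $\alpha$-th Frobenius twist of $Y$. Then $F:\DD(Y^{(\alpha+1)})\to\DD(Y^{(\alpha)})$ and $V:\DD(Y^{(\alpha)})\to\DD(Y^{(\alpha+1)})$ are $k$-linear.

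\begin{definition}
A \emph{system} $L$ consists of finite lists $(\alpha_j)$ and $(\beta_i)$ of non-negative integers and a matrix $(L_{ij})$. Each entry is $0$, or $\pm1$ with $\beta_i=\alpha_j$, or $\pm V$ with $\beta_i=\alpha_j+1$, or $\pm F$ with $\beta_i=\alpha_j-1$. We put
\[
h_L(Y)=\dim\ker\Big(L:\bigoplus_j\DD(Y^{(\alpha_j)})\to\bigoplus_i\DD(Y^{(\beta_i)})\Big).
\]
\end{definition}

The function $h_L$ is additive on disjoint unions and invariant under Frobenius twists. One unknown and no equations give $h_L(Y)=2g_Y$.

\begin{lemma}\label{lemwords}
Each function $c_w$ is a $\Z$-linear combination of functions $h_L$.
\end{lemma}

\begin{proof}
Write $w=w_j\circ\dots\circ w_1$ in letters. Consider the chains $(x_0,\dots,x_j)$, with $x_i\in\DD(Y^{(i)})$, such that $x_i=Vx_{i-1}$ when $w_i=V$, and $Fx_i=x_{i-1}$ when $w_i=F^{-1}$. Up to a twist, $w(\DD)$ is the space of last entries of all chains, and $w(0)$ is the space of last entries of the chains with $x_0=0$. In both cases the dimension is that of the space of chains, minus that of its subspace where $x_j=0$. All four spaces are kernels of systems.
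\end{proof}

\begin{proposition}\label{propshape}
Let $Y_n$ be curves of positive genus such that $c_w(Y_n)/2g_{Y_n}$ has a limit $\mu(w)$ for every word $w$. Then the functions $\Psi_{Y_n}$ converge uniformly.
\end{proposition}

\begin{proof}
We have $V(0)=0$, $V(\DD)=F^{-1}(0)$ and $F^{-1}(\DD)=\DD$. Hence $c_w=c_{wV}+c_{wF^{-1}}$, and the intervals $I_w=[\dim w(0),\dim w(\DD)]$ for the words of a given length tile $[0,2g]$, in an order that does not depend on the curve. Every subspace $H$ satisfies $\dim V(H)+\dim F^{-1}(H)=\dim H+g$, so also $c_w=c_{Vw}+c_{F^{-1}w}$. Thus $\mu$ defines a shift-invariant probability measure on $\{V,F^{-1}\}^{\Z}$.

The functions $\psi$ and $\mathrm{id}-\psi$ are non-decreasing, and across $I_w$ they increase by $c_{Vw}$ and $c_{F^{-1}w}$ respectively. In particular the $\Psi_{Y_n}$ are equicontinuous. Any two of their subsequential limits agree at the endpoints of the limit of $I_w/2g$, and on that interval they differ by at most $\min\{\mu(Vw),\mu(F^{-1}w)\}$.

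Let $\epsilon>0$ and choose an integer $J>1/\epsilon$. If $\mu(u)\geq\epsilon$, then $J$ consecutive translates of the cylinder of $u$ cannot be disjoint, so $u$ has a period less than $J$. If moreover $u$ has length $J!+1$, its first and last letters are equal. For $w$ of length $J!$, the numbers $\mu(Vw)$ and $\mu(F^{-1}w)$ are therefore not both at least $\epsilon$. So any two subsequential limits differ by at most $\epsilon$.
\end{proof}

Fix a system $L$ and an integer $e$ larger than all $\alpha_j$ and $\beta_i$. Let $\cY\to T$ be a smooth morphism of $k$-schemes of relative dimension one, with relative Frobenius twists $\cY^{(\alpha)}$. For $\alpha<e$, let $\DR^\alpha$ be the de Rham complex of $\cY^{(\alpha)}/T$, pushed forward to $\cY^{(e)}$. Its differential is linear. There are maps of complexes
\[
F:\DR^{\alpha+1}\to\DR^\alpha,\qquad V:\DR^\alpha\to\DR^{\alpha+1}.
\]
The first is the relative Frobenius on functions and zero on forms. The second is zero on functions and the Cartier operator on forms. For a curve they induce $F$ and $V$ on $\DD$ \cite{Oda}. We define
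\[
\cC_L(\cY/T)=\mathrm{Cone}\Big(L:\bigoplus_j\DR^{\alpha_j}\to\bigoplus_i\DR^{\beta_i}\Big)[-1],
\]
and we write $h^i$ for the dimension of hypercohomology.

\begin{lemma}\label{lemcomplex}
The following hold.
\begin{enumerate}
\item $\cC_L(\cY/T)$ is a complex of vector bundles on $\cY^{(e)}$. Its formation commutes with base change in $T$ and with \'etale pullback in $\cY$. Its differentials have locally constant rank.
\item Its terms are sums of the sheaves $\cO_{\cY^{(\alpha)}}$ and $\Om^1_{\cY^{(\alpha)}/T}$, and for each $\alpha$ these two occur equally often. For a curve $Y$, the Euler characteristics of all the terms add up to zero.
\item For a curve $Y$, the difference $|h^1(\cC_L(Y))-h_L(Y)|$ is at most the number of rows of $L$ times the number of components of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relative Frobenius and the Cartier operator commute with base change and with \'etale pullback. So the complex is \'etale locally a pullback of $\cC_L(\mathbb A^1_k)$, whose differentials have constant rank because translations act transitively. This gives (1). Part (2) follows from the construction and Serre duality. For (3), the long exact sequence of the cone shows that $H^1(\cC_L(Y))$ is an extension of the kernel defining $h_L(Y)$ by a quotient of $\bigoplus_iH^0_{\rm dR}(Y^{(\beta_i)})$.
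\end{proof}

Suppose that a map of bounded complexes of vector bundles on a curve is generically an isomorphism in each degree. Its \emph{colength} is the total length of the cokernels. This equals the total difference of the Euler characteristics of the terms, and it bounds the change in each $h^i$.

We also need a form of Minkowski's second theorem.

\begin{lemma}\label{lemred}
Let $B$ be a smooth, projective, geometrically connected curve of genus $g$ over a field $\kappa$, with a rational point $P$. Let $E$ be a vector bundle of rank $n$ on $B$. There are integers $d_j$ and injections
\[
\bigoplus_{j=1}^n\cO(d_jP)\to E\to\bigoplus_{j=1}^n\cO\big((d_j+2gn+g)P\big),
\]
of which the first has colength at most $2gn$.
\end{lemma}

\begin{proof}
Choose $x:B\to\PP^1$ of degree $c\leq g+1$ with $P$ as its only pole. Write $x_*E=\bigoplus_{i=1}^{cn}\cO(b_i)$ with $b_1\geq b_2\geq\cdots$. The $i$-th summand gives a section $s_i$ of $E(-cb_iP)$, and the $s_i$ form a $\kappa(x)$-basis of the generic fiber of $E$. Extract a $\kappa(B)$-basis $s_{i_1},\dots,s_{i_n}$ by always taking the first possible index. Then $i_j\leq c(j-1)+1$. So the integers $d_j=cb_{i_j}$ satisfy
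\[
\sum_jd_j\geq\sum_ib_i=\deg E+n(1-g)-cn\geq\deg E-2gn .
\]
This gives the first injection. Its cokernel is killed by an effective divisor $Z$ of degree at most $2gn$, so $E\subset\bigoplus\cO(d_jP+Z)$. By Riemann-Roch, $\cO(Z)$ injects into $\cO((2gn+g)P)$.
\end{proof}

\section{Base change}\label{sec3}

From now on $C_L$ denotes a constant depending only on $L$ and $p$, which may increase from line to line.

\begin{theorem}\label{thmbc}
Let $X$ be a connected curve. Let $Y\to X$ and $f:X'\to X$ be covers of degrees $n$ and $D$, and let $Y'$ be the pullback of $Y$ to $X'$. Then
\[
|h_L(Y')-D\,h_L(Y)|\leq C_L\,n\,(g_{X'}+Dg_X+D).
\]
\end{theorem}

\begin{proof}
Push $\cC_L(Y)$ and $\cC_L(Y')$ forward to $X^{(e)}$. The terms of $\cC_L(Y)$ then have total rank $n_0\leq C_Ln$. The bundle $E=f^{(e)}_*\cO_{X'^{(e)}}$ has rank $D$, and $-\deg E\leq g_{X'}+D-Dg_X$. Lemma~\ref{lemred} gives an injection $\bigoplus_{j=1}^D\cO(d_jP)\to E$. Each $d_j$ is at most $0$, since $f^{(e)*}\cO(-d_jP)$ has a non-zero section. Thus
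\[
\sum_j|d_j|\leq-\deg E+2g_XD\leq g_{X'}+Dg_X+D.
\]
Pullback of functions and forms gives a map $\cC_L(Y)\otimes E\to\cC_L(Y')$. By Lemma~\ref{lemcomplex}(1), it is an isomorphism over the locus where $f$ is \'etale. We obtain generic isomorphisms
\[
\cC_L(Y)^{\oplus D}\longleftarrow\bigoplus_{j=1}^D\cC_L(Y)(d_jP)\longrightarrow\cC_L(Y').
\]
By Lemma~\ref{lemcomplex}(2), the Euler characteristics of the terms add up to $0$ on the left and on the right, and to $n_0\sum d_j$ in the middle. So both maps have colength $n_0\sum|d_j|$. Since $Y$ and $Y'$ have at most $n$ and $nD$ components, Lemma~\ref{lemcomplex}(3) completes the proof.
\end{proof}

Let $A$ be a finite abelian $p$-group. A class $\xi\in H^1(k(X),A)$ defines a cover $Y_\xi\to X$ of degree $\#A$. Let $\sw_P(\xi)$ be its largest upper break at $P$, or $0$ if it is unramified there.

\begin{corollary}\label{corcont}
For classes $\xi,\xi'\in H^1(k(X),A)$ on a connected curve $X$,
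\[
|h_L(Y_\xi)-h_L(Y_{\xi'})|\leq C_L\,\#A\,\Big(g_X+1+\sum_P\sw_P(\xi-\xi')\Big).
\]
\end{corollary}

\begin{proof}
The two covers have the same pullback to $X'=Y_{\xi-\xi'}$. Every character of this last cover has conductor exponent at most $2\sw_P(\xi-\xi')$ at $P$. The conductor-discriminant formula therefore gives $g_{X'}\leq\#A\,(g_X+\sum_P\sw_P(\xi-\xi'))$. Apply Theorem~\ref{thmbc} to both covers and divide by $\#A$.
\end{proof}

\section{Curves over graphs of Frobenius}\label{sec4}

In this section $O(1)$ means bounded independently of $N$. A divisor on a product of two curves is called \emph{vertical} if it is pulled back from the second factor.

\begin{lemma}\label{lemgraph}
Let $B$ and $B'$ be connected curves, and put $\kappa=k(B')$. Let $\cC$ be a bounded complex of vector bundles on $B\times B'$ whose differentials have constant rank on $B_\kappa$. For $N$ in an infinite set, let $C_N=B^{(-N)}$ map to $B$ by the relative Frobenius of degree $p^N$, and to $B'$ by a non-constant map of bounded degree. Then $h^i(C_N,\cC|_{C_N})/p^N$ converges for every $i$.
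\end{lemma}

\begin{proof}
The genus of $C_N$ is $g_B$, and a vertical divisor has bounded degree on $C_N$. A given curve in $B\times B'$ contains the images of only finitely many $C_N$, because the ratio of the two degrees tends to infinity.

First let $\cC$ be a single bundle $\cE$ of rank $n$, and put $c=2g_Bn+g_B$. Fix $b\geq0$, a point $P\in B^{(-b)}(k)$, and the pullback $\cE_b$ of $\cE$ to $B^{(-b)}\times B'$. Apply Lemma~\ref{lemred} over $\kappa$ and clear denominators. For some vertical divisor $Z$ we get generic isomorphisms
\[
\bigoplus_j\cO(d_jP-Z)\to\cE_b\to\bigoplus_j\cO((d_j+c)P+Z).
\]
They remain injective on $C_N$ for large $N$, and $\cO(P)$ has degree $p^{N-b}$ there. Hence
\[
p^{N-b}\sum_j\max\{d_j,0\}-O(1)\leq h^0(C_N,\cE)\leq p^{N-b}\sum_j\max\{d_j+c,0\}+O(1).
\]
The upper and lower limits of $h^0(C_N,\cE)/p^N$ are thus finite and differ by at most $cn/p^b$. As $b$ is arbitrary, the limit exists. Serre duality gives $h^1(C_N,\cE)=h^0(C_N,\cE^\vee)+O(1)$, which settles $h^1$.

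In general, the cohomology sheaves of $\cC$ on $B_\kappa$ are vector bundles. Extend them to vector bundles $\cE^i$ on $B\times B'$. On the regular curve $B_\kappa$, the complex $\cC$ is isomorphic in the derived category to $\bigoplus\cE^i[-i]$. After twisting the $\cE^i$ by a negative vertical divisor, this isomorphism extends to a morphism $\bigoplus\cE^i[-i]\to\cC$ in the derived category of $B\times B'$.

The cohomology sheaves of its cone are supported on finitely many fibers $B\times\{x\}$. They are successive extensions of line bundles on these fibers and of skyscraper sheaves $k$. By the Koszul resolutions, the derived pullback of each such piece to $C_N$ has total length at most $2\deg(C_N\to B')$. Therefore
\[
h^i(C_N,\cC)=h^0(C_N,\cE^i)+h^1(C_N,\cE^{i-1})+O(1),
\]
and the first case applies.
\end{proof}

Now let $X$ be a connected curve defined over $\FF_q$, with $q=p^\nu$. In what follows \emph{$N$ is always a multiple of $\nu$}. Then $X^{(N)}=X$, so the relative Frobenius of degree $p^N$ is a map $\Fr_N:X\to X$. Its graph
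\[
\Gamma_N=\{(\Fr_N(x),x)\}\subset X\times X
\]
is identified with $X$ by the second projection. Let $\cY\to X\times X$ be finite and generically \'etale, with $\cY$ a normal, possibly disconnected surface. For large $N$, the normalization of $\cY\times_{X\times X}\Gamma_N$ is a cover $Y_N\to X$.

\begin{theorem}\label{thmgraph}
For every system $L$, the sequence $h_L(Y_N)/p^N$ converges.
\end{theorem}

\begin{proof}
\emph{Step 1: making the first projection smooth.} Replacing $\cY$ by its normalized pullback along $\Fr_b\times\mathrm{id}$, with $\nu\mid b$, only shifts the index $N$. For large $b$, this makes the generic fiber of the first projection smooth.

We now use semistable reduction in the following form \cite{Temkin}: a family of projective curves over a curve, with smooth generic fiber, admits a semistable modification after a separable base change. So there is a connected cover $\pi:B\to X$ for which the normalization $\cY'$ of $B\times_X\cY$ is birationally dominated by a semistable family over $B$. The domination is an isomorphism in codimension one on $\cY'$. Hence $\cY'\to B$ is smooth away from finitely many points. In particular it is smooth over $B\times X^\circ$, for some dense open $X^\circ\subset X$.

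Map $C_N=B^{(-N)}$ to $B$ by Frobenius and to $X$ by $\pi^{(-N)}$. This gives a map $C_N\to B\times X$ lying over $\Gamma_N$. For large $N$, the normalization $Y'_N$ of $\cY'\times_{B\times X}C_N$ is the pullback of $Y_N$ to $C_N$. Theorem~\ref{thmbc} gives
\[
h_L(Y_N')=\deg\pi\cdot h_L(Y_N)+O(1),
\]
so it suffices to treat $Y_N'$.

\emph{Step 2: a fixed complex.} Push $\cC_L(\cY'/B)$ forward to $B\times (X^{\circ})^{(e)}$. The sheaves $\cO_{\cY'^{(\alpha)}}$ and $\Om^1_{\cY'^{(\alpha)}/B}$ exist over all of $B\times X^{(e)}$, so each term has a natural coherent extension to this surface. Take the double duals of these extensions and twist them by sufficiently negative vertical divisors. We obtain vector bundles that map to the coherent extensions, isomorphically over $B\times(X^{\circ})^{(e)}$. By twisting more in lower degrees, we make the differentials extend as well. The result is a complex $\cC$ of vector bundles on $B\times X^{(e)}$, which satisfies the rank hypothesis of Lemma~\ref{lemgraph}.

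\emph{Step 3: comparison.} Let $N\geq e$. The map $C_N\to B$ factors through $C_N^{(e)}$, which thus maps to $B\times X^{(e)}$. Functions on $B$ become $p^N$-th powers on $Y'_N$. So for $\alpha<e$ there are maps $Y_N'^{(\alpha)}\to\cY'^{(\alpha)}$, along which forms relative to $B$ pull back to forms relative to $k$. Together they give a map
\begin{equation}\label{eqcompare}
\cC|_{C_N^{(e)}}\longrightarrow\cC_L(Y_N')
\end{equation}
in each degree, where the target is pushed forward to $C_N^{(e)}$. For large $N$, both $\cY'\to B\times X$ and $C_N\to X$ are \'etale over, respectively at, the generic point of $C_N$. There Lemma~\ref{lemcomplex}(1) identifies both sides of \eqref{eqcompare} with the pullback of $\cC_L(X)$ to $Y_N'^{(e)}$. Thus \eqref{eqcompare} is a map of complexes and a generic isomorphism.

Its colength is bounded. Indeed, over $B\times(X^{\circ})^{(e)}$, duality for finite flat maps identifies the pushforward of $\Om^1_{\cY'^{(\alpha)}/B}$ with the dual of the pushforward of $\cO_{\cY'^{(\alpha)}}$, tensored with $\Om^1_{X^{(e)}}$. By Lemma~\ref{lemcomplex}(2), the line bundle $\bigotimes_i\det\cC^i$ is therefore given by a vertical divisor. So the Euler characteristics of the terms on the left of \eqref{eqcompare} add up to $O(1)$. On the right they add up to $0$.

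We conclude that $h_L(Y_N')=h^1(C_N^{(e)},\cC)+O(1)$, and Lemma~\ref{lemgraph} applies.
\end{proof}

\section{Local calculations with Witt vectors}\label{sec5}

In this section and the next, $F$ and $V$ are the operators on Witt vectors, and $|p|=1/p$. Let $E=k(\!(z)\!)$. Artin-Schreier-Witt theory identifies $H^1(E,(\Z/p^m)^\ell)$ with $W_m(E)^\ell/(F-1)$, and $V^N$ induces the inclusion $(\Z/p^n)^\ell\subset(\Z/p^{N+n})^\ell$. Vectors with entries in $k[\![z]\!]$ have trivial class. Every class is represented by a finite sum $\sum_{j>0,\,p\nmid j}c_j[z^{-j}]$ with $c_j\in W(k)^\ell$, and
\begin{equation}\label{eqbreak}
\sw\Big(\sum c_j[z^{-j}]\Big)=\max\{\,jp^{m-1}|c_j| : c_j\not\equiv0\bmod p^m\};
\end{equation}
see \cite[Section 3]{KW}. In particular, $\sw(\xi+\xi')\leq\max\{\sw\xi,\sw\xi'\}$.

Let $\Lambda_E$ be the $p$-adic completion of $W(k)(\!(z)\!)$. A \emph{standard lift} of $y\in E^\times$ is a lift $\tilde y\in z^{v(y)}W(k)[\![z]\!]^\times$. Put $M=m-1$. The ghost map
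\[
\gh:W_{M+1}(E)\to\Lambda_E/p^{M+1},\qquad(y_0,\dots,y_M)\mapsto\sum_jp^j\tilde y_j^{\,p^{M-j}},
\]
is an injective ring homomorphism and does not depend on the lifts. We say that $G\in\Lambda_E^\ell$ \emph{represents} the class of $\bw$ if $G\equiv\gh(\bw)\bmod p^{M+1}$. In that case $dG$ is divisible by $p^M$. For a vector of forms we define
\[
\Big\|\sum_ih_iz^{-i}\frac{dz}z\Big\|=\sup_{i>0}\,i\,|h_i|.
\]
If $E$ is an extension of $k(\!(t)\!)$ with ramification index $e_E$, we map $\Lambda_{k(\!(t)\!)}$ to $\Lambda_E$ by a standard lift of $t$. This map respects standard lifts and ghost maps, and it multiplies $\|\cdot\|$ by at most $e_E$.

\begin{lemma}\label{lemswan}
If $G$ represents a class $\xi$ modulo $p^{M+1}$, then $\sw(\xi)\leq\|p^{-M}dG\|$. In particular, if the entries of $\bw\in W_{M+1}(E)^\ell$ have poles of order at most $b$, then $\sw(\bw)\leq p^Mb$.
\end{lemma}

\begin{proof}
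We may assume $\ell=1$. Write $G=\sum c_iz^{-i}$, so that $p^{-M}dG$ has coefficients $h_i=-ic_i/p^M$. Put $l=\min\{v_p(i),M\}$. Then $c_i=p^{M-l}\sigma^l(a)$ for some $a\in W(k)$, and
\[
c_iz^{-i}=\gh\big(V^{M-l}(a[z^{-i/p^l}])\big).
\]
The terms with $i\leq0$ thus come from a vector over $k[\![z]\!]$. Only finitely many terms with $i>0$ are non-zero modulo $p^{M+1}$. Since $F$ acts trivially on classes, such a term has the class of $c[z^{-j}]$, where $j=i|i|$ is the prime-to-$p$ part of $i$ and $|c|=|c_i|$. By \eqref{eqbreak}, its break is $jp^M|c_i|=i|h_i|$. For the last assertion, compute $G$ with standard lifts.
\end{proof}

Let $X$, $S$, $K_0$ and $\rho$ be as in the introduction. Let $K_s$ be the completion of $k(X)$ at $s\in S$, with valuation $v_s$.

\begin{definition}\label{defmodel}
An \emph{$\eta$-model} of $\rho$ at $s$ over $\FF_q$ is a finite list of triples $(a_i,f_i,\gamma_i)$, with $a_i\in W(k)^\ell$ and $f_i,\gamma_i\in K_0^\times$, together with standard lifts of the $f_i$ and $\gamma_i$ at $s$, such that the following holds. For all large $M$, the class of $\rho$ modulo $p^{M+1}$ over $K_s$ has a representative $G_M$ with
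\[
\Big\|p^{-M}dG_M-\sum_i\sigma^M(a_i)\tilde f_i^{\,p^M}\dlog\tilde\gamma_i\Big\|\leq\eta p^M.
\]
\end{definition}

\begin{lemma}\label{lemteich}
If $\rho$ is of Teichm\"uller type over $\FF_q$, then it has an $\eta$-model over $\FF_q$ at each $s\in S$, for each $\eta>0$.
\end{lemma}

\begin{proof}
By \eqref{eqbreak}, the class of $\rho$ modulo $p^{M+1}$ is that of $\sum a_i[f_i]+\sum c_j[t^{-j}]$, where $t$ is a uniformizer at $s$, $j|c_j|\leq\eta$, and the first sum does not depend on $M$. Take $\gamma_i=f_i$ and $G_M=\sum\sigma^M(a_i)\tilde f_i^{\,p^M}+\sum\sigma^M(c_j)t^{-jp^M}$.
\end{proof}

The next lemma says that, over a nearly inseparable extension, $\rho$ is close to $p^N$ times another explicit character.

\begin{lemma}\label{lemlocal}
Let $(a_i,f_i,\gamma_i)$ be an $\eta$-model at $s$, and let $d\geq1$ bound the pole orders of the $f_i$ at $s$. Let $R=p^r$ with $r\geq1$, and let $\varepsilon\in K_s^\times$ satisfy $v_s(\varepsilon)\geq2dR$. The following holds for all large $N$ and all $n>r$. Let $E/K_s$ be a finite extension with ramification index $e_E$, containing elements $u_i$ with
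\[
u_i^R+\varepsilon^{p^N}u_i=\gamma_i.
\]
Put $\theta_i=\gamma_i/u_i^R$. Then over $E$, and modulo $p^{N+n}$,
\[
\sw\Big(\rho-V^N\sum_i\sigma^N(a_i)\big[f_i^{p^N}\theta_i\big]\Big)\leq e_E\,(\eta+d/R)\,p^{N+n-1}.
\]
\end{lemma}

\begin{proof}
Put $M=N+n-1$, and take $N\geq r$. For large $N$, the Newton polygon of the equation gives $v_E(u_i)=v_E(\gamma_i)/R$. Then $\delta_i=\theta_i-1=\varepsilon^{p^N}u_i^{1-R}$ satisfies
\[
v_E(\delta_i)\geq\tfrac12e_Ep^Nv_s(\varepsilon)\geq e_Edp^{N+r}.
\]
Choose standard lifts $\tilde u_i$ and $\tilde\delta_i$, and put $\tilde\theta_i=\tilde\gamma_i/\tilde u_i^R\in W(k)[\![z]\!]^\times$. The vector that is subtracted from $\rho$ is represented by
\[
G'=\sum_i\sigma^M(a_i)\,p^N\big(\tilde f_i^{\,p^N}\tilde\theta_i\big)^{p^{M-N}},
\]
and
\[
p^{-M}dG'=\sum_i\sigma^M(a_i)\tilde f_i^{\,p^M}\tilde\theta_i^{\,p^{M-N}}\big(p^N\dlog\tilde f_i+\dlog\tilde\gamma_i-R\dlog\tilde u_i\big).
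\]
Let $\Theta$ be the difference between this form and $\sum\sigma^M(a_i)\tilde f_i^{\,p^M}\dlog\tilde\gamma_i$. The coefficient of $dz/z$ in $\Theta$ has a pole of order at most $e_Edp^M$, and
\[
\Theta\equiv\sum_i\sigma^M(a_i)\tilde f_i^{\,p^M}\big(\tilde\theta_i^{\,p^{M-N}}-1\big)\dlog\tilde\gamma_i\pmod{p^r}.
\]
Since $M-N\geq r$, the binomial theorem gives
\[
\tilde\theta_i^{\,p^{M-N}}\equiv(1+\tilde\delta_i)^{p^{M-N}}\equiv1\pmod{p^r,\ \tilde\delta_i^{\,p^{M-N-r}}}.
\]
The last element vanishes to order at least $e_Edp^M$. So every polar coefficient of $\Theta$ is divisible by $p^r$, and $\|\Theta\|\leq e_Edp^M/R$. Now apply Lemma~\ref{lemswan} to $G_M-G'$.
\end{proof}

\section{Convergence in towers}\label{sec6}

In the next proposition $\rho$ need not be surjective.

\begin{proposition}\label{proposc}
Let $X$ and $S$ be defined over $\FF_{p^\nu}$, and suppose that $\rho$ has an $\eta_s$-model over this field at each $s\in S$. Then the sequence $h_L(X_m)/p^{(\ell+1)m}$ is bounded. Along any residue class modulo $\nu$, its upper and lower limits differ by at most $C_L\sum_s\eta_s$.
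\end{proposition}

\begin{proof}
Write $(a_i,f_i,\gamma_i)_{i\in I_s}$ for the model at $s$, and let $d\geq1$ bound all the pole orders of the $f_i$ at the corresponding points. Fix $r\geq1$, put $R=p^r$, and choose $\varepsilon\in K_0^\times$ vanishing to order at least $2dR$ at every point of $S$. Then fix $n>r$ in the given residue class. We study $m=N+n$ as $N\to\infty$ through multiples of $\nu$. The symbols $O(1)$ and $o(1)$ refer to this limit, and may depend on $r$ and $n$.

\emph{Step 1: a Witt vector on a surface.} Let $\cK=k(X\times X)$. A function $f$ on $X$ gives two elements $f(x_1)$ and $f(x_2)$ of $\cK$. Consider the finite \'etale $\cK$-algebra
\[
\cL_0=\cK\big[u_i: i\in\textstyle\bigsqcup_s I_s\big]\big/\big(u_i^R+\varepsilon(x_1)u_i-\gamma_i(x_2)\big),
\]
which does not depend on $n$. Put $\theta_i=\gamma_i(x_2)/u_i^R$ and
\[
\bw_s=\sum_{i\in I_s}a_i\,[f_i(x_1)\theta_i]\in W_n(\cL_0)^\ell .
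\]

\emph{Step 2: removing the other poles.} Let $\kappa$ be the function field of the second factor and let $U=X\setminus S$. Let $Z$ be the normalization of $X_\kappa$ in $\cL_0$, and let $\cO_{Z,s}$ be its semilocal ring above $s$. Since $U$ is affine, there is an exact sequence
\[
W_n(\cO(Z_U))\to\bigoplus_{s\in S}W_n(\cL_0)/W_n(\cO_{Z,s})\to H^1(Z,W_n\cO)\to0,
\]
and likewise after any separable extension of $\kappa$. Over a separable closure of $\kappa$, the map $F-1$ is surjective on $H^1(Z,W_n\cO)$. Indeed, for $n=1$ it is an \'etale surjection of a vector group, and the general case follows by induction because $H^1$ is right exact.

Hence there is a finite separable extension $\kappa'/\kappa$ such that, over $\cL=\cL_0\otimes_\kappa\kappa'$, we can write
\begin{equation}\label{eqML}
\bw_s=\bb+(F-1)\mathbf e_s+\mathbf o_s\qquad(s\in S).
\end{equation}
Here $\bb,\mathbf e_s,\mathbf o_s\in W_n(\cL)^\ell$. The entries of $\bb$ are integral over $\cO(U)\otimes_k\kappa$. The entries of $\mathbf o_s$ are integral over the local ring of $X\times X$ at the generic point of $\{s\}\times X$.

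\emph{Step 3: restricting to $\Gamma_N$.} Normalize $X\times X$ in $\cL_0$, in $\cL$, and in the extension of $\cL$ given by $Fy-y=\bb$. The construction of Section~\ref{sec4} turns these surfaces into covers $Z_N^0$, $Z_N$ and $Y_N$ of $X$. For large $N$, all the elements chosen above restrict to rational functions on $Z_N$, and $Y_N\to Z_N$ is the cover with class $\bb$.

Let $D=\dim_\cK\cL$ be the degree of $Z_N\to X$. The curve $Z_N$ is the pullback of $Z_N^0$ to the fixed curve with function field $\kappa'$. Theorems~\ref{thmbc} and \ref{thmgraph}, applied to the genus, give
\begin{equation}\label{eqgenus}
g_{Z_N}/D=(A+o(1))\,p^N,
\end{equation}
where $A$ depends on $\cL_0$ but \emph{not on $n$}.

Let $\tau$ be the automorphism of $k(X)$ that is the identity on $K_0$ and $\sigma^{-N}$ on $k$. It permutes $S$, and $\Fr_N(\tau s)=s$. We claim that
\begin{equation}\label{eqbounded}
\sum_{P\text{ above }U}\sw_P(\bb)=O(1),\qquad\sum_{P\text{ above }\tau s}\sw_P(\mathbf o_s)=O(1),
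\end{equation}
where $P$ runs over points of $Z_N$. By Lemma~\ref{lemswan} it suffices to bound the poles of the entries.

For an affine open $T\subset X$, there is a non-zero function $\lambda\in\cO(T)$ such that $\lambda(x_2)$ times each entry of $\bb$ is integral over $\cO(U\times T)$. Since $\Fr_N(U)=U$, covering $X$ by two such opens gives the first bound.

For the second bound, take $T\supset S$. There is a function $\lambda\in\cO(T\times T)$, not identically zero on $\{s\}\times T$, whose product with each entry of $\mathbf o_s$ is integral over $\cO(T\times T)$. The restriction of $\lambda$ to $\Gamma_N$ agrees with the fixed non-zero function $\lambda(s,\cdot)$ to order $p^N$ at $\tau s$. So its order of vanishing there is bounded. This proves \eqref{eqbounded}.

\emph{Step 4: comparing with the tower.} Transport $\rho$ by $\tau$. The resulting character $\rho^\tau$ has the $\eta_s$-model $(\sigma^{-N}a_i,f_i,\gamma_i)$ at $\tau s$. Its curves are Frobenius twists of the $X_m$, so they have the same $h_L$. On $Z_N$, consider the class
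\[
\xi=\rho^\tau-V^N\bb\pmod{p^m}.
\]
For $f\in K_0$, the functions $f(x_1)$ and $f(x_2)$ restrict on $\Gamma_N$ to $f^{p^N}$ and $f$. So Lemma~\ref{lemlocal} bounds the break of $\rho^\tau-V^N\bw_s$ at each point above $\tau s$. Above $U$, the character $\rho^\tau$ is unramified. With \eqref{eqML} and \eqref{eqbounded} we obtain
\begin{equation}\label{eqtotal}
\frac1D\sum_{P\in Z_N}\sw_P(\xi)\leq p^{m-1}\sum_{s\in S}(\eta_s+d/R)+O(1).
\end{equation}

Let $X_m'\to Z_N$ be the cover with class $\rho^\tau$ modulo $p^m$. By Theorem~\ref{thmbc},
\[
\Big|\frac{h_L(X_m')}{Dp^{\ell m}}-\frac{h_L(X_m)}{p^{\ell m}}\Big|\leq C_L\Big(\frac{g_{Z_N}}D+g_X+1\Big).
\]
The cover with class $V^N\bb$ consists of $p^{\ell N}$ copies of $Y_N$. Corollary~\ref{corcont}, summed over the at most $D$ components of $Z_N$, gives
\[
\Big|\frac{h_L(X_m')}{Dp^{\ell m}}-\frac{h_L(Y_N)}{Dp^{\ell n}}\Big|\leq C_L\Big(\frac{g_{Z_N}}D+1+\frac1D\sum_P\sw_P(\xi)\Big).
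\]
Add these inequalities, divide by $p^m$, and insert \eqref{eqgenus} and \eqref{eqtotal}:
\[
\Big|\frac{h_L(X_m)}{p^{(\ell+1)m}}-\frac1{Dp^{(\ell+1)n}}\cdot\frac{h_L(Y_N)}{p^N}\Big|\leq C_L\Big(\sum_s\eta_s+\frac{d\,\#S}{p^r}+\frac A{p^n}\Big)+o(1).
\]
By Theorem~\ref{thmgraph}, $h_L(Y_N)/p^N$ converges. So the sequence in the statement is bounded along the given residue class, and its upper and lower limits differ by at most twice the constant on the right. This difference depends on neither $n$ nor $r$. Let $n\to\infty$ within the residue class, and then let $r\to\infty$.
\end{proof}

\begin{theorem}\label{thmmain}
Let $\rho$ be a ramified $\Z_p^\ell$-tower of Teichm\"uller type over $\FF_{p^\nu}$. Let $m\to\infty$ through a residue class modulo $\nu$. Then $h_L(X_m)/p^{(\ell+1)m}$ and $c_w(X_m)/p^{(\ell+1)m}$ converge for every system $L$ and every word $w$. The limit of $g_{X_m}/p^{(\ell+1)m}$ is positive, and the rescaled types $\Psi_{X_m}$ converge uniformly.
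\end{theorem}

\begin{proof}
By Lemma~\ref{lemteich}, the $\eta_s$ in Proposition~\ref{proposc} can be taken arbitrarily small. This gives convergence for $h_L$, and Lemma~\ref{lemwords} gives it for $c_w$.

Some coordinate of $\rho$ is ramified at some point. By \eqref{eqbreak}, its $m$-th break there is at least a positive constant times $p^m$ for large $m$. The conductor-discriminant formula then bounds the genus of the corresponding $\Z/p^m$-cover below by a positive constant times $p^{2m}$. The curve $X_m$ has degree $p^{(\ell-1)m}$ over that cover, so Riemann-Hurwitz gives the positivity. Proposition~\ref{propshape} now applies.
\end{proof}

\section{Examples}\label{sec7}

\begin{example}
Let $X=\PP^1$, and consider the equation $Fy-y=\sum_{j\neq0}c_j[x^j]$, with $c_j\in W(k)^\ell$ and $jp^{-v_p(c_j)}\to0$ as $j\to\pm\infty$. By \eqref{eqbreak}, its finite truncations approximate it in the required sense. So it is of Teichm\"uller type over $\FF_p$, and if it defines a ramified tower then the whole sequence $\Psi_{X_m}$ converges. This includes \eqref{eqbasic} and proves Corollary~\ref{corbasic}.

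For a basic tower over a finite field, Theorem~\ref{thmBCKU} evaluates the limit measure $\mu$ of Proposition~\ref{propshape} on the constant words:
\[
\mu(V^{r+1})=\frac{p+1}{2\,(p+1+r(p-1))}.
\]
Theorem~\ref{thmmain} supplies the limits for all other words. It also shows that $\dim(\ker F^r\cap\ker V^{r'})/p^{2m}$ converges for all $r$ and $r'$, since this intersection is the kernel of a system.
\end{example}

\begin{example}
Let $X$ be any connected curve over $\FF_q$, and let $f_0,\dots,f_j\in\FF_q(X)$. The vector $(f_0,\dots,f_j,0,0,\dots)$ has the same class as $\sum p^i[f_i]$. So every ramified tower given by such a vector is covered by Theorem~\ref{thmmain}, with no condition on the Jacobian of $X$ or on the number of branch points.
\end{example}

\subsection{Igusa curves}
Let $p\geq5$, let $N_0\geq5$ be prime to $p$, and let $X=X_1(N_0)$, with supersingular locus $S$. The Igusa curve $\Ig_m$ is a $(\Z/p^m)^\times$-cover of $X$ that is \'etale outside $S$. It is defined and geometrically connected over $\FF_p$ \cite[Chapter 12]{KM}. Let $\rho$ be the $\Z_p$-quotient of this tower. Then $\Ig_{m+1}$ is the pullback of $X_m$ to $\Ig_1$.

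Let $A_0$ be the $p$-adic completion of the local ring of $X_1(N_0)_{\Z_p}$ at the generic point of its special fiber. Let $A_r$ be its unramified extension with residue field $\FF_p(\Ig_r)$. Division by the canonical subgroup gives a Frobenius lift $\varphi$ on these rings, acting on expansions by $\mathsf q\mapsto\mathsf q^p$. On differentials we put $\Phi=p^{-1}\varphi^*$. We use three standard facts from \cite{Katz73,Katz75}.

\begin{enumerate}
\item[(I1)] The form $\omega$ with expansion $d\mathsf q/\mathsf q$ is defined modulo $p^r$ over $A_r$. It generates $\Om^1_{A_r}/p^r$, and $\Phi\omega=\omega$.
\item[(I2)] The Eisenstein series $E_{p-1}$ defines a function on the Igusa tower which is $1$ modulo $p$ and has weight $p-1$. Thus the Galois group translates $y=p^{-1}\log E_{p-1}$ by a generator of the characters to $\Z_p$, which we may take to be $\rho$. The function $G=\varphi(y)-y$ lies in $A_0$.
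\item[(I3)] The map $\varphi$ and the function $E_{p-1}(\mathsf q^p)/E_{p-1}(\mathsf q)$ are overconvergent. Hence so is $G$.
\end{enumerate}

There is a ring homomorphism $A_r\to W(\FF_p(\Ig_r))$ with ghost components $\varphi^M$, and it carries $\varphi$ to $F$. So by (I2), $\varphi^{M+j}(G)$ represents $\rho$ modulo $p^{M+1}$, for every $j\geq0$.

\begin{lemma}\label{lemgrowth}
Let $s\in S$, and let $t\in A_0$ be a local parameter at $s$ on $X_1(N_0)_{\Z_p}$. There is a constant $C$ such that, for all $M\geq0$ and $j\geq1$, the coefficient of $dt/t$ in $H_M=p^{-M}d\varphi^M(G)$ has a pole of order at most $Cjp^M$ modulo $p^j$.
\end{lemma}

\begin{proof}
We work in $\Lambda_{K_s}$, to which $\varphi$ extends semilinearly. Put $v_\delta(\sum x_it^{-i})=\inf_i(v_p(x_i)-\delta i)$. For $0<\lambda\leq1$ we have $v_{\lambda\delta}(x)\geq\lambda v_\delta(x)$. Write $\varphi(t)=t^p(1+px_0)$ and $\Phi(dt/t)=\beta\,dt/t$, and put $G'=t\,dG/dt$. By (I3), there is a $\delta>0$ such that $v_\delta(px_0)>0$ and such that $v_\delta(\beta)$ and $v_\delta(G')$ are at least $-c$, for some $c>0$. The first condition gives $v_{\delta'/p}(\varphi x)\geq v_{\delta'}(x)$ for all $0<\delta'\leq\delta$. Now
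\[
H_M=\Phi^M(dG)=\varphi^M(G')\prod_{i<M}\varphi^i(\beta)\,\frac{dt}t .
\]
The value of $v_{\delta/p^M}$ on the coefficient is at least $-c-c\sum_{i<M}p^{i-M}\geq-2c$. So a term $h\,t^{-i}$ of this coefficient has $i\leq p^M(v_p(h)+2c)/\delta$.
\end{proof}

\begin{lemma}\label{lemlog}
There is a unit $\hat\gamma\in A_r^\times$ with $\omega\equiv\dlog\hat\gamma\bmod p^r$.
\end{lemma}

\begin{proof}
We use Coleman's norm operator \cite{Coleman}. The ring $A_r$ is free of rank $p$ over $\varphi(A_r)$. Let $\Nm$ be the norm of this extension followed by $\varphi^{-1}$, and let $\mathrm T$ be the trace on forms followed by $\varphi^{-1}$. Then $\mathrm T\Phi=1$, we have $\mathrm T\dlog=\dlog\Nm$, and $\mathrm T$ reduces to the Cartier operator. Also $\Nm(x)\equiv x\bmod p$ and $\Nm(1+p^jA_r)\subset1+p^{j+1}A_r$ for $j\geq1$. Iterating $\Nm$ therefore gives every non-zero element of $\FF_p(\Ig_r)$ an $\Nm$-invariant lift.

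By (I1), $\mathrm T\omega=\omega$. A form in characteristic $p$ fixed by the Cartier operator is logarithmic, so $\omega\equiv\dlog\hat\gamma_0\bmod p$ with $\hat\gamma_0$ invariant. The form $(\omega-\dlog\hat\gamma_0)/p$ is fixed by $\mathrm T$ modulo $p^{r-1}$. Repeating the argument gives $\hat\gamma=\prod_{j<r}\hat\gamma_j^{p^j}$.
\end{proof}

\begin{theorem}\label{thmIgusa}
The sequences $h_L(\Ig_m)/p^{2m}$ and $c_w(\Ig_m)/p^{2m}$ converge for every system $L$ and every word $w$. The rescaled types $\Psi_{\Ig_m}$ converge uniformly.
\end{theorem}

\begin{proof}
Choose $C$ in Lemma~\ref{lemgrowth} so that it works for all $s\in S$. Fix $r\geq1$ and a point $P$ of $\Ig_r$ above $s$, with ramification index $e_P$ and completed field $E=k(\!(z)\!)$. The map $A_0\to\Lambda_{K_s}\to\Lambda_E$ extends uniquely to a map $A_r\to\Lambda_E$ lifting the inclusion of function fields. We construct a model of $\rho$ at $P$ over $\FF_p$. Pole orders of forms are taken relative to $dz/z$, and $O(1)$ means bounded independently of $M$.

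Write $dG\equiv b\,\omega\bmod p^r$ with $b\in A_r$. Let $b_0,b_1,\ldots\in\FF_p(\Ig_r)$ be the entries of the Witt vector of $b$. Using standard lifts, and omitting the $b_j$ that are zero, put
\[
B_M=\sum_{j<r}p^j\,\tilde b_j^{\,p^{M-j}}\qquad(M\geq r).
\]
Then $B_M\equiv\varphi^M(b)$ and $H_M\equiv B_M\,\omega$ modulo $p^r$, by (I1). Lemma~\ref{lemgrowth} shows that $B_M$ has a pole of order at most $e_PCrp^M+O(1)$ modulo $p^r$. Letting $M\to\infty$ and using induction on $j<r$, we find that $b_j$ has a pole of order at most $e_PCrp^j$. So $B_M$ itself has a pole of order at most $e_PCrp^M$.

Let $\gamma\in\FF_p(\Ig_r)$ be the reduction of the unit $\hat\gamma$ of Lemma~\ref{lemlog}, and let $\tilde\gamma$ be a standard lift. Truncating $\log(\hat\gamma/\tilde\gamma)$ gives a series $\lambda\in W(k)(\!(z)\!)$ with $\omega\equiv\dlog\tilde\gamma+d\lambda\bmod p^r$. Put $M'=M+r$ and
\[
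G_M=\varphi^{M'}(G)-p^{M'}B_{M'}\lambda .
\]
This element represents $\rho$ modulo $p^{M+1}$. We have
\[
p^{-M}dG_M-p^rB_{M'}\dlog\tilde\gamma=p^r\Theta,\qquad\Theta=H_{M'}-B_{M'}(\dlog\tilde\gamma+d\lambda)-\lambda\,dB_{M'} .
\]
The form $\Theta$ is divisible by $p^r$. For $j>r$ it has a pole of order at most $e_PCjp^{M'}+O(1)$ modulo $p^j$, uniformly in $j$. Hence
\[
\|p^r\Theta\|\leq\sup_{j>r}\frac{e_PCjp^{M'}+O(1)}{p^{r+j-1}}\leq e_PC(r+1)p^{M-r}+O(1).
\]
So the triples $(p^{r+j},\,b_j^{p^{r-j}},\,\gamma)$ with $j<r$ form an $\eta_P$-model, where $\eta_P=2e_PC(r+1)p^{-r}$.

Apply Proposition~\ref{proposc}, with $\nu=1$, to the restriction of $\rho$ to $\Ig_r$. Its $m$-th curve is the pullback of $X_m$. By Theorem~\ref{thmbc}, the value of $h_L$ on this curve is $\deg(\Ig_r/X)\,h_L(X_m)+O(p^m)$. Since the $e_P$ add up to $\#S\deg(\Ig_r/X)$, the upper and lower limits of $h_L(X_m)/p^{2m}$ are finite and differ by at most $2C_LC\,\#S\,(r+1)p^{-r}$. As $r$ is arbitrary, the limit exists.

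Theorem~\ref{thmbc} also gives $h_L(\Ig_{m+1})=(p-1)h_L(X_m)+O(p^m)$. The remaining assertions follow as in the proof of Theorem~\ref{thmmain}.
\end{proof}

\begin{remark}
By Theorem~\ref{thmbc}, the limit shape of a tower does not change under pullback along a cover of the base. We do not know whether it is the same for all basic towers, as Theorem~\ref{thmBCKU} shows the limits of the higher $a$-numbers to be. Nor do we know whether the residue classes in Theorem~\ref{thmmain} are needed, or whether there is a similar theorem for $\Jac(X_m)[p^j]$ with $j>1$.
\end{remark}

\end{document}
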